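# How Much Entanglement Can One Bit Simulate (with Two Shared Vectors)?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the classical simulation of projective measurements on the state $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$. Two parties share randomness, one of them sends a single bit, and their outputs must follow the quantum distribution exactly. This was known to be possible for $p=1/2$ and for $p\ge0.835$. Renner and Quintino asked whether, for every $p$, it can be done by letting the bit select one of two shared random vectors.

We first show that the answer is no: for $1/2<p\le0.525$, no joint distribution of two vectors works. We then show that two independent vectors suffice for all $p\ge9/13\approx0.692$. Consequently, one bit exactly simulates every two-qubit state of concurrence at most $12/13\approx0.923$, up from $0.742$. Whether some other kind of one-bit protocol covers all the remaining states is not settled here.

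## 1 Introduction

We study the task of replacing a pair of entangled qubits by one classical bit. Alice and Bob each receive the description of a projective measurement. They share random variables, Alice sends Bob a bit, and each announces an outcome. The outcomes should be distributed as if they had measured the qubits.

The amount of communication needed is a standard measure of Bell nonlocality [3]. Every pure entangled state needs some [7], and for maximally entangled states of local dimension at least four, no finite message alphabet is enough [5]. For the maximally entangled qubit pair, Toner and Bacon [11] showed that one bit suffices. Whether one bit suffices for *all* qubit pairs has been open since then. Less entanglement does not automatically help: some partially entangled pairs cannot be simulated with a single nonlocal box, although the maximally entangled pair can [4].

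The best previous result is due to Renner and Quintino [9]. They simulate every qubit pair with a trit, and the pairs with Schmidt weight $p\ge0.835$ with a bit. Sidajaya et al. [10] give numerical evidence that a bit always suffices.

The one-bit protocols of [6, 9, 11] have a common form, which we call a *hemisphere protocol*. The message selects one of two shared vectors, and Bob reports on which side of it his measurement direction lies. Renner and Quintino [9, Section 7] pose the challenge of finding a suitable distribution of two vectors for each qubit pair, and suggest that dependent vectors may lead to a complete solution.

**Our contribution:** We resolve this challenge in the negative. Hemisphere protocols fail for all $1/2<p\le21/40$, however the two vectors are correlated, even though they succeed at $p=1/2$.

Next, we give an exact one-bit protocol for all $p\ge9/13$. This is optimal for every pure entangled state in that range. Instead of writing down Alice's selection rule, we prove that one exists by duality. We also extend the result to mixed states, and show that every two-qubit state can be simulated with one bit to within total variation distance $0.01$.

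We fall short of the full one-bit conjecture, since our lower bound concerns only hemisphere protocols. Table 1 lists the results.

| Schmidt weight | Best previous exact protocol | This paper |
|---|---|---|
| $p=1/2$ | One bit [11] | |
| $1/2<p\le0.525$ | One trit [9] | No hemisphere protocol exists (Section 4); one bit with error below $0.01$ (Section 6) |
| $0.525<p<9/13$ | One trit [9] | One bit with error below $0.01$ (Section 6) |
| $9/13\le p<0.835$ | One trit [9] | **One bit, exact and optimal** (Section 5) |
| $0.835\le p<1$ | One bit [9] | Also covered by Section 5 |

*Table 1: Previous and new results for pure states.*

## 2 Preliminaries

We write $t_+=\max\{t,0\}$ and $\hat z=(0,0,1)$. For $\lambda$ on the unit sphere $S^2$, its *height* is $z=\lambda\cdot\hat z$. We call $\lambda$ *northern* if $z\ge0$ and *southern* otherwise.

Integrals over $S^2$ are with respect to $\mu$, the surface area divided by $2\pi$. Under $\mu$, the projection of $\lambda$ on any unit vector has Lebesgue measure on $[-1,1]$ as its distribution. Hence, for $\omega\in\mathbb R^3\setminus\{0\}$, $y\in S^2$ and $h\ge0$,

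$$\int|\omega\cdot\lambda|=|\omega|,\qquad \int(\omega\cdot\lambda)\,\mathrm{sgn}(y\cdot\lambda)=\omega\cdot y,\qquad \int(\omega\cdot\lambda-h)_+=\frac{(|\omega|-h)_+^2}{2|\omega|}.\tag{1}$$

**Problem statement:** Up to local unitaries, a pure entangled qubit pair is $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$ with $1/2\le p<1$. Let $c=2p-1$ and $s=\sqrt{1-c^2}$. The number $s$ is the *concurrence* of the state.

Alice and Bob receive Bloch vectors $x,y\in S^2$. Alice sends $m\in\{1,2\}$ and outputs $a\in\{\pm1\}$, and Bob outputs $b\in\{\pm1\}$. They may use unlimited shared randomness, independent of $x$ and $y$. Set

$$w=(sx_1,-sx_2,x_3),\qquad V_a=(c\hat z+aw)/2,$$

so that $|V_a|=(1+acx_3)/2$. The protocol *simulates* the state if, for all $x$ and $y$,

$$\Pr[a,b]=\frac{1+acx_3+bcy_3+ab\,w\cdot y}{4}=\frac{|V_a|+b\,V_a\cdot y}{2}.\tag{2}$$

In a *hemisphere protocol*, the shared randomness determines two vectors $\lambda_1,\lambda_2\in S^2$, and Bob outputs $b=\mathrm{sgn}(y\cdot\lambda_m)$. The joint law of the vectors and the behaviour of Alice are unrestricted.

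## 3 Hemisphere Protocols

We recall how simulation reduces to sampling. Define the probability density

$$\rho_x(\lambda)=\sum_{a=\pm1}2(V_a\cdot\lambda)_+=cz+\max\{|w\cdot\lambda|,\,c|z|\}.\tag{3}$$

Note that $\rho_x\ge2cz_+$, and that $\rho_x$ vanishes on the open set

$$Z_x=\{\lambda: z<0,\ |w\cdot\lambda|<c|z|\}.$$

The first half of the next lemma is from [9], building on [6, 8]. The second half says that there is no other way to use hemispheres.

**Lemma 1.** *If, for every $x$, Alice can choose $m$ so that $\lambda_m$ has density $\rho_x$, then she can choose $a$ so that the protocol simulates the state. Conversely, in every hemisphere protocol that simulates the state, $\lambda_m$ has density $\rho_x$.*

The second lemma is a case of Artstein's continuous marriage theorem [1]; for independent variables see also Border [2]. Appendix A proves both lemmas.

**Lemma 2.** *Let $\lambda_1,\lambda_2$ be independent with bounded densities $g_1,g_2$, and let $\rho$ be a bounded probability density. Suppose that $\int_Eg_1\cdot\int_Eg_2\le\int_E\rho$ for every Borel set $E$. Then there is a randomized rule for choosing $m$ from $(\lambda_1,\lambda_2)$ under which $\lambda_m$ has density $\rho$.*

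## 4 Lower Bound

**Theorem 3.** *If $1/2<p\le21/40$, no hemisphere protocol simulates the state.*

Intuitively, when $c$ is small, almost every pair must consist of one northern and one southern vector. If the southern vector lies in $Z_x$, Alice is forced to take the northern one. To keep this rare enough, northern vectors near the equator need partners near the equator. But then the measurement $x=\hat z$ leaves her with two bad choices too often.

*Proof.* Assume that such a protocol exists; here $0<c\le1/20$. Let $n(E)$ be the expected number of indices $i$ with $\lambda_i\in E$. By Lemma 1, for all $x$ and all Borel sets $E$,

$$\Pr[\lambda_1,\lambda_2\in E]\le\int_E\rho_x\le n(E).\tag{4}$$

We will use the fact that $w$ takes every direction as $x$ varies, with $s\le|w|\le1$.

**Step 1: two southern vectors never occur.** Given two southern vectors, choose $x$ with $w$ orthogonal to both. Then both lie in $Z_x$. This remains true for nearby $x$, so $x$ can be taken from a fixed countable dense set. For each such $x$, (4) gives $\Pr[\lambda_1,\lambda_2\in Z_x]=0$.

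**Step 2: two northern vectors are rare.** Take finitely many inputs $x$, split $E$ according to which $\rho_x$ is largest, and apply (4) to each part. Letting the inputs exhaust a countable dense set gives

$$n(E)\ge\int_E\sup_x\rho_x\ge\int_E(s+cz).\tag{5}$$

By Step 1 and (5), a southern vector is present with probability at least $s-c/2$. Hence

$$\Pr[\text{both vectors are northern}]\le1-s+c/2.\tag{6}$$

**Step 3: forced choices.** Fix $\eta\in(0,1)$ and let $T=\{0\le z\le\eta\}$. Let $F$ be the event that one vector lies in $T$ and the other is southern. On $F$, call them $\lambda$ and $\lambda'$ respectively, and let $z'$ be the height of $\lambda'$. We claim that

$$\mathbb E\big[\mathbf 1_F\,|z'|\big]\le\pi\eta^2/2.\tag{7}$$

For a unit vector $e$, choose $x$ with $w$ parallel to $e$. Apply (4) to the union of $Z_x$ and $\{\lambda\in T:|e\cdot\lambda|<\epsilon\}$. On the latter set, $\rho_x\le2cz+\epsilon$. Since $|w|\le1$, we obtain

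$$\Pr\big[F,\ |e\cdot\lambda|<\epsilon,\ |e\cdot\lambda'|<c|z'|\big]\le\int_T\mathbf 1_{|e\cdot\lambda|<\epsilon}\,(2cz+\epsilon).$$

Average over a uniformly random $e$ and divide by $\epsilon$. As $\Pr_e[|e\cdot\lambda|<\epsilon]=\epsilon$, the right side becomes $c\eta^2+\epsilon\eta$.

As $\epsilon\to0$, the law of $e$ conditioned on $|e\cdot\lambda|<\epsilon$ tends to the uniform law on the great circle orthogonal to $\lambda$. On that circle, $e\cdot\lambda'=\ell\cos\psi$ with $0\le\ell\le1$ and $\psi$ uniform. So the open condition $|e\cdot\lambda'|<c|z'|$ has probability at least $\frac2\pi\arcsin(c|z'|)\ge\frac2\pi c|z'|$ there. Fatou's lemma gives $\frac{2c}\pi\mathbb E[\mathbf 1_F|z'|]\le c\eta^2$. Dividing by $c>0$ proves (7).

**Step 4: the vertical measurement.** For $x=\hat z$ we have $\rho_x=|z|+cz$. Fix $B\in(0,1)$, apply (4) to the band $\{-\beta\le z\le\eta\}$, and average over $\beta$ uniform in $[0,B]$. This gives

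$$\Pr[\lambda_1,\lambda_2\in T]+\mathbb E\Big[\mathbf 1_F\Big(1-\frac{|z'|}B\Big)_+\Big]\le\frac{(1+c)\eta^2}2+\frac{B^2}6.\tag{8}$$

Counting the vectors that fall in $T$,

$$n(T)\le\Pr[\text{both vectors are northern}]+\Pr[\lambda_1,\lambda_2\in T]+\Pr[F].$$

We bound the left side by (5). We bound the right side by (6)–(8), using $1\le(1-|z'|/B)_++|z'|/B$. The result is

$$s\eta\le1-s+\frac c2+\frac{\eta^2}2+\frac{B^2}6+\frac{\pi\eta^2}{2B}.$$

For $\eta=0.1$ and $B=0.36$, this implies $1.1s-c/2\le1.0703$. However, $c\le0.05$ gives $s\ge0.9987$, and so $1.1s-c/2\ge1.0735$, a contradiction. ∎

## 5 An Exact One-Bit Algorithm

**Theorem 4.** *If $9/13\le p<1$, a hemisphere protocol with two independent vectors simulates the state.*

### 5.1 A Sufficient Condition

Lemma 2 requires one inequality for every Borel set. We replace these by inequalities along a curve. Given probability densities $g_1,g_2$, let

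$$\Phi_x(\theta_1,\theta_2)=\int(\theta_1g_1+\theta_2g_2-\rho_x)_+ .$$

Call $(\theta_1,\theta_2)$ *good* if $\Phi_x(\theta_1,\theta_2)\le\theta_1\theta_2$ for every $x$.

**Lemma 5.** *If a continuous path of good points joins $(0,0)$ to $(1,1)$, then the condition of Lemma 2 holds for every $\rho_x$.*

*Proof.* Let $m_i=\int_Eg_i$. Choose a point on the path with $\theta_1+\theta_2=m_1+m_2$. Then

$$\int_E\rho_x\ge\theta_1m_1+\theta_2m_2-\Phi_x(\theta_1,\theta_2)\ge\theta_1m_1+\theta_2m_2-\theta_1\theta_2=m_1m_2+(m_1-\theta_2)^2.\qquad∎$$

### 5.2 The Algorithm

Let $\delta=1-s$ and $\tau=\delta/c$, so that

$$c=\frac{2\tau}{1+\tau^2},\qquad s=\frac{1-\tau^2}{1+\tau^2},\qquad \delta=\frac{2\tau^2}{1+\tau^2}.$$

The range $9/13\le p<1$ is $1/5\le\tau<1$, and $p=4/5$ corresponds to $\tau=1/3$.

The two densities will sum to

$$d(z)=s+(c+\delta)z+2\delta|z|.$$

This function is positive, because $d(-1)=1-c$, $d(0)=s$ and $d(1)=1+c+2\delta$. Its integral is $2s+2\delta=2$.

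As Step 3 of Section 4 suggests, the vector on which Alice falls back should rarely lie near the equator. We therefore set

$$g_1=\min\{\kappa z_+,\,d\},\qquad g_2=d-g_1,\qquad 
\kappa=\begin{cases}\dfrac{s^2}{c+\delta}+c+3\delta&\text{if }\tau<1/3,\\[2mm]2&\text{if }\tau\ge1/3.\end{cases}$$

Both are probability densities:

- If $\tau\ge1/3$, then $d(1)\ge2$. So $g_1=2z_+$, which has integral $1$.
- If $\tau<1/3$, then $\kappa z$ meets $d$ at $z=(c+\delta)/s<1$. The minimum removes a triangle of area $(c+\delta)/2$ from $\int_0^1d(z)\,dz=1+(c+\delta)/2$.

The algorithm is as follows.

1. Alice and Bob share independent vectors $\lambda_1\sim g_1$ and $\lambda_2\sim g_2$.
2. Alice chooses $m$ by the rule that Lemma 2 provides for $\rho_x$, and sends it.
3. Alice outputs $a$ with probability $2(V_a\cdot\lambda_m)_+/\rho_x(\lambda_m)$.
4. Bob outputs $\mathrm{sgn}(y\cdot\lambda_m)$.

By Lemmas 1, 2 and 5, Theorem 4 follows once we exhibit a path of good points. Define

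$$\varphi=\frac{2c}\kappa,\qquad u_0=\frac{2c}{d(1)}=\frac{4\tau}{1+2\tau+5\tau^2}.$$

We have $1/2\le u_0\le1$, where the lower bound is equivalent to $(5\tau-1)(\tau-1)\le0$. We also have

$$\varphi g_1\le2cz_+\le u_0d.\tag{9}$$

By (9) and $\rho_x\ge2cz_+$, the function $\Phi_x$ vanishes on the segment from $(0,0)$ to $(\varphi,0)$. That segment is therefore good, and it starts the path. The next lemma, proved in Appendix C, provides its end.

**Lemma 6.** *For $1/5\le\tau<1$, every point $(u,u)$ with $u_0\le u\le1$ is good.*

It remains to connect the two pieces.

### 5.3 The $p\ge4/5$ Case

Here $\varphi=c$, and $d(1)\ge2$ gives $u_0\le c$. So $(c,c)$ is good by Lemma 6. Since $\Phi_x$ is convex and $\Phi_x(c,0)=0$, for $0\le t\le c$ we have

$$\Phi_x(c,t)\le\frac tc\,\Phi_x(c,c)\le ct.$$

Thus the path $(0,0)\to(c,0)\to(c,c)\to(1,1)$ is good.

### 5.4 The $9/13\le p<4/5$ Case

In this range the connecting segment is slanted, and convexity alone does not suffice. We prove the following in Appendix D.

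**Lemma 7.** *For $1/5\le\tau<1/3$, every point on the segment from $(\varphi,0)$ to $(u_0,u_0)$ is good.*

Thus the path $(0,0)\to(\varphi,0)\to(u_0,u_0)\to(1,1)$ is good. This completes the proof of Theorem 4. ∎

## 6 Mixed States and Approximate Simulation

Wootters [12] proved that a two-qubit state of concurrence $C$ is a mixture of pure states that each have concurrence $C$. Shared randomness can select the pure state, and product states need no communication. Since $p\ge9/13$ is equivalent to $s\le12/13$, we get the following.

**Corollary 8.** *One bit exactly simulates all projective measurements on every two-qubit state, pure or mixed, of concurrence at most $12/13$.*

The remaining states can be simulated with a small error.

**Corollary 9.** *Every two-qubit state has a one-bit protocol whose output, for all projective measurements, is within total variation distance $(\sqrt{26}-5)/10<0.01$ of the quantum distribution.*

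*Proof.* By convexity and Theorem 4, it suffices to treat pure states with $c<5/13$. With probability $13c/5$, run the protocol for $p=9/13$. Otherwise, run the protocol for $p=1/2$ from [11].

The output satisfies (2) with $s$ replaced by $1-c/5$ in the definition of $w$. The total variation distance is therefore at most $|s+c/5-1|/2$. On $0\le c\le5/13$, concavity gives $s+c/5\ge1$, and Cauchy–Schwarz gives $s+c/5\le\sqrt{26}/5$. ∎

## 7 Discussion

We examined how far two shared vectors and one bit can go in simulating entangled qubits. They suffice for every $p\ge9/13$, and they fail just above $p=1/2$. In particular, a proof of the one-bit conjecture must let Bob use responses other than hemispheres.

Several questions remain. The main one is whether a general one-bit protocol exists for every $1/2<p<9/13$. Another is to find exactly where in $(21/40,9/13)$ hemisphere protocols start to work; we do not expect either constant to be tight. Finally, our selection rule comes from a separation argument, and a closed form for it would be useful.

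## A Proofs of the Sampling Lemmas

### A.1 Proof of Lemma 1

Fix $x$, and let $\nu_a(E)=\Pr[\text{Alice outputs }a\text{ and }\lambda_m\in E]$. Equation (2) holds exactly when, for both values of $a$,

$$\nu_a(S^2)=|V_a|\qquad\text{and}\qquad\int\mathrm{sgn}(y\cdot\lambda)\,d\nu_a=V_a\cdot y\quad\text{for all }y.\tag{10}$$

Suppose $\lambda_m$ has density $\rho_x$, and let Alice output $a$ with probability $2(V_a\cdot\lambda_m)_+/\rho_x(\lambda_m)$. Then $\nu_a$ has density $2(V_a\cdot\lambda)_+=|V_a\cdot\lambda|+V_a\cdot\lambda$, and (10) follows from (1).

Conversely, assume (10), and let $\check\nu_a$ be the image of $\nu_a$ under $\lambda\mapsto-\lambda$. By (1), the odd signed measure

$$\nu_a-\check\nu_a-2(V_a\cdot\lambda)\mu$$

integrates $\mathrm{sgn}(y\cdot\lambda)$ to zero for almost every $y$. By the Funk–Hecke formula, the kernel $\mathrm{sgn}(y\cdot\lambda)$ multiplies spherical harmonics of odd degree $\ell$ by $2\int_0^1P_\ell(t)\,dt\ne0$, where $P_\ell$ is the Legendre polynomial. So all harmonic coefficients of this measure vanish, and it is zero.

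Since $\nu_a$ and $\check\nu_a$ are nonnegative, it follows that $\nu_a\ge2(V_a\cdot\lambda)_+\,\mu$. Both sides have mass $|V_a|$, so they are equal. Summing over $a$ gives (3). ∎

### A.2 Proof of Lemma 2

A rule is a measurable function $q:S^2\times S^2\to[0,1]$ giving the probability that $m=1$. The density of $\lambda_m$ is a continuous affine function of $q$ in $L^2$. The attainable densities therefore form a convex, weakly compact subset of $L^2(\mu)$.

If $\rho$ is not attainable, some $\psi\in L^2(\mu)$ strictly separates it from this set:

$$\int\psi\rho<\min_q\mathbb E[\psi(\lambda_m)]=\mathbb E\big[\min\{\psi(\lambda_1),\psi(\lambda_2)\}\big].$$

With $E_t=\{\psi>t\}$, the right side minus the left side equals

$$\int_{\mathbb R}\Big(\int_{E_t}g_1\int_{E_t}g_2-\int_{E_t}\rho\Big)\,dt.$$

This is at most zero by assumption, a contradiction. ∎

## B An Estimate That Is Uniform in $x$

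The following lemma removes the dependence on Alice's measurement in both remaining proofs.

**Lemma 10.** *Let $A>0$ and $S^2+f^2\le A^2$. For $x\in S^2$, put $w'=(Sx_1,-Sx_2,Ax_3)$. Then*

$$\int\max\{|fz|,|w'\cdot\lambda|\}\le A.\tag{11}$$

*If also $S\ne0$ and $h\ge0$, then*

$$\sum_\pm\int(\pm w'\cdot\lambda+fz-h)_+\le A-2h+\frac{h^2A}{S^2}.\tag{12}$$

*Proof.* We have

$$|\pm w'+f\hat z|^2\le(A^2-f^2)(1-x_3^2)+(f\pm Ax_3)^2=(A\pm fx_3)^2.$$

The integrand in (11) equals $\frac12\sum_\pm|(\pm w'+f\hat z)\cdot\lambda|$, so (11) follows from (1).

For (12), the function $R\mapsto(R-h)_+^2/(2R)$ is nondecreasing. By (1), the left side is at most

$$\sum_\pm\frac{(A\pm fx_3-h)^2}{2(A\pm fx_3)}=A-2h+\frac{h^2A}{A^2-f^2x_3^2}.$$

Finally, $A^2-f^2x_3^2\ge S^2$. ∎

## C Analysis of the Diagonal (Lemma 6)

Let $v=1-u$. Since $u\ge u_0\ge1/2$, we have $u\ge v$. As

$$\Phi_x(u,u)=2u-1+\int(\rho_x-ud)_+,$$

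it suffices to prove $\int(\rho_x-ud)_+\le v^2$.

By (3), $\rho_x$ is the maximum of $w\cdot\lambda+cz$, $-w\cdot\lambda+cz$ and $2cz_+$. The last of these is at most $ud$ by (9). Hence

$$(\rho_x-ud)_+\le\sum_\pm(\pm w\cdot\lambda+cz-ud)_+.\tag{13}$$

**Linearizing.** Put $\varepsilon_1=cv-3u\delta$ and $\varepsilon_2=cv+u\delta$. Then $cz-ud$ equals $\varepsilon_1z-us$ for $z\ge0$, and $\varepsilon_2z-us$ for $z\le0$. Define

$$R_+=\max\{s,1+\varepsilon_1\},\qquad R_-=s^2/R_+ .$$

We claim that

$$1+\varepsilon_1\le R_+\le1+\varepsilon_2,\qquad1-\varepsilon_2\le R_-\le1-\varepsilon_1.\tag{14}$$

The bounds on $R_+$ are immediate. For $R_-$, note that $1-\varepsilon_2=us+v(1-c)$, which lies in $[us,s]$ because $0\le1-c\le s$.

- If $1+\varepsilon_1\le s$, then $R_-=s$ and $\varepsilon_1<0$, so both bounds hold.
- Otherwise $-c\le-\delta<\varepsilon_1\le c$. So $s^2\le1-\varepsilon_1^2$, which is the upper bound. For the lower bound, write $1+\varepsilon_1=us+v(1+c)-2u\delta$ and expand:
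$$(1+\varepsilon_1)(1-\varepsilon_2)=s^2-2u\delta\,(1-\varepsilon_2-vs)\le s^2 .$$
The last step uses $1-\varepsilon_2\ge us\ge vs$.

Let $A=(R_++R_-)/2$ and $f=(R_+-R_-)/2$, so that $A^2-f^2=s^2$. The inequalities (14) say that

$$\xi+\varepsilon_1\le A\xi+f\le\xi+\varepsilon_2$$

at $\xi=\pm1$, and hence for all $\xi\in[-1,1]$. Take $\xi=\pm x_3$ and $w'=(sx_1,-sx_2,Ax_3)$. For either sign of $z$, we get

$$\pm w\cdot\lambda+cz-ud\le\pm w'\cdot\lambda+fz-us.$$

Now (13) and (12), with $S=s$ and $h=us$, give

$$\int(\rho_x-ud)_+\le A(1+u^2)-2us=sv^2+(A-s)(1+u^2).$$

It remains to show that $(A-s)(1+u^2)\le\delta v^2$.

**The remaining inequality.** We have

$$A-s=\frac{(R_+-s)^2}{2R_+}\le\frac{(R_+-s)^2}{2s},\qquad R_+-s=c\,\big(v(1+\tau)-2\tau u\big)_+ .$$

Since $2s\delta/c^2=1-\tau^2$, it is enough to prove

$$\big(v(1+\tau)-2\tau u\big)_+^2\,(1+u^2)\le(1-\tau^2)v^2 .$$

- If $v\le u\le2/3$, the left side is at most $\frac{13}9(1-\tau)^2v^2$. This suffices because $13(1-\tau)\le9(1+\tau)$ for $\tau\ge1/5$.
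- If $u\ge2/3$, then $u\ge2v$, and the left side is at most $2(1-3\tau)_+^2v^2$. This vanishes for $\tau\ge1/3$. For $1/5\le\tau<1/3$, it is at most $0.32\,v^2\le(1-\tau^2)v^2$. ∎

## D Analysis of the Slanted Segment (Lemma 7)

We already know that $(\varphi,0)$ is good. Fix $0<r\le1$ and consider the point

$$\theta_1=(1-r)\varphi+ru_0,\qquad\theta_2=t=ru_0 .$$

By (9), we have $\theta_1g_1+\theta_2g_2\le G$, where $G=2(1-r)cz_++td$. Also by (9), $G\ge2cz_+$. Using (3) and $\int z=0$, we obtain

$$\Phi_x(\theta_1,\theta_2)\le\int\max\{G,\rho_x\}-1=\int\max\{G-cz,\,|w\cdot\lambda|\}-1.\tag{15}$$

Define

$$\Gamma=1-2u_0\tau=\frac{(1-\tau)(1+3\tau)}{1+2\tau+5\tau^2},\qquad\gamma=r\Gamma .$$

Since $u_0\ge1/2$, we have $0<\gamma\le\Gamma\le1-\tau\le4/5$. Substituting $rc=t\,d(1)/2$ gives

$$G-cz=h-fz+k|z|,\qquad h=ts,\quad f=\frac{t(1-c)}2,\quad k=c(1-\gamma).$$

We also record that

$$\frac t\gamma=\frac{u_0}\Gamma=\frac{4\tau}{(1-\tau)(1+3\tau)},\qquad\frac f{c\gamma}=\frac{1-\tau}{1+3\tau}\le\frac12 .\tag{16}$$

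### D.1 Splitting the Vector $w$

We write $w$ as a sum of two vectors, one to be compared with $h-fz$ and the other with $k|z|$. Set

$$D=0.54+0.38\gamma,\qquad\alpha=\gamma/D,\qquad\beta=\gamma D/4 .$$

Then $D\le0.844$ and $0<\alpha,\beta<1$. Moreover,

$$\frac1D+\frac D4\le2-\frac{3\gamma}4 .$$

Indeed, the left side is convex in $\gamma$. It is below $1.99$ at $\gamma=0$ and below $1.396$ at $\gamma=4/5$. Therefore

$$\alpha\beta=\gamma^2/4,\qquad(1-\alpha)(1-\beta)\ge(1-\gamma)^2.\tag{17}$$

Put $M=(1+s)\alpha$ and $N=(1-s)\beta$, and define

$$A_1=\frac{M+N}2,\qquad S_1=\frac{M-N}2,\qquad A_2=1-A_1,\qquad S_2=s-S_1 .$$

Here $A_1,A_2>0$, and

$$M-3N=(1+s)\,\frac\gamma D\,\Big(1-\tfrac34\tau^2D^2\Big)>0,$$

so $S_1>0$. By (16) and (17),

$$A_1^2-S_1^2=c^2\alpha\beta\ge f^2,\qquad A_2^2-S_2^2=c^2(1-\alpha)(1-\beta)\ge k^2 .$$

Let $w_i=(S_ix_1,-S_ix_2,A_ix_3)$, so that $w=w_1+w_2$. Pointwise,

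$$\max\{h-fz+k|z|,\,|w\cdot\lambda|\}\le\max\{k|z|,\,|w_2\cdot\lambda|\}+(h-fz)+\sum_\pm(\pm w_1\cdot\lambda+fz-h)_+ .$$

By Lemma 10, the three terms on the right have integrals at most $A_2$, $2h$ and $A_1-2h+h^2A_1/S_1^2$. Since $A_1+A_2=1$, inequality (15) yields

$$\Phi_x(\theta_1,\theta_2)\le\frac{h^2A_1}{S_1^2}\le\frac{2h^2}{M-3N}=\frac{t^2}\gamma\cdot\frac{(1-\tau^2)^2\,D}{(1+\tau^2)\big(1-\frac34\tau^2D^2\big)} .$$

The second inequality uses $(M-N)^2\ge(M-3N)(M+N)$.

As $\frac34D^2\le0.55$ and $\tau^2\le1/9$, the last denominator is at least $1+\tau^2/3$. Hence

$$\Phi_x(\theta_1,\theta_2)\le\theta_2\,KD,\qquad K=\frac{u_0}\Gamma\cdot\frac{(1-\tau^2)^2}{1+\tau^2/3}.$$

### D.2 Checking the Endpoints

It remains to show that $KD\le\theta_1$. The constant $K$ does not depend on $r$, while $D$ and $\theta_1$ are affine in $r$. So it suffices to check $r=0$ and $r=1$.

**The endpoint $r=0$.** We need $\varphi/K\ge0.54$. The definition of $\kappa$ gives

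$$\varphi=\frac{8\tau^2}{1-\tau+3\tau^2+13\tau^3}.$$

Together with (16), this implies

$$\frac\varphi K\ge\frac2{\tau^{-1}-1+3\tau+13\tau^2}\cdot\frac{1+3\tau}{1+\tau}\cdot\frac1{1-\tau^2}.$$

The first denominator is convex in $\tau$. It equals $5.12$ at $\tau=1/5$ and $40/9$ at $\tau=1/3$, so it is at most $5.12$. The other two factors are increasing in $\tau$. Thus

$$\frac\varphi K\ge\frac2{5.12}\cdot\frac43\cdot\frac{25}{24}=\frac{625}{1152}>0.54 .$$

**The endpoint $r=1$.** We need $K(0.54+0.38\Gamma)\le u_0$, that is,

$$\frac{0.54}\Gamma+0.38\le\frac{1+\tau^2/3}{(1-\tau^2)^2}.$$

On $[1/5,1/3]$ we have $1+2\tau-3\tau^2\ge1.28$, and so

$$\frac1\Gamma=1+\frac{8\tau^2}{1+2\tau-3\tau^2}\le1+6.25\,\tau^2 .$$

The left side is therefore at most $0.92+3.375\,\tau^2$. The right side is at least

$$(1+\tau^2/3)(1+2\tau^2+3\tau^4)\ge1+\tfrac73\tau^2+\tfrac{11}3\tau^4 .$$

The difference between these bounds is $0.08-\frac{25}{24}\tau^2+\frac{11}3\tau^4$. This quadratic in $\tau^2$ is positive, because $(25/24)^2<1.09$ and $4\cdot0.08\cdot\frac{11}3>1.17$. ∎
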